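\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rema}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\str}{str}
\newcommand{\TP}{{\rm TrPic}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}
\title{On generators of the derived Picard group of a self-injective Nakayama algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
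\maketitle

\begin{abstract}
Let $A$ be a self-injective Nakayama algebra. Volkov and Zvonareva
found a generating set of the derived Picard group of $A$. We give a
direct proof of their theorem, by induction on the number of
indecomposable summands in the terms of a minimal tilting complex.
The proof treats the symmetric and non-symmetric cases together and
works over any field. It uses neither tilting-connectedness, nor Brauer
trees, nor the theory of orbit categories.
\end{abstract}

\section{Introduction}

Let $A=\NN(nm,tm)$ be the self-injective Nakayama algebra with $nm$
simple modules and Loewy length $tm+1$, where $n$ and $t$ are coprime.
Its derived Picard group $\TP(A)$, in the sense of \cite{RZ} and
\cite{Yek}, consists of the standard autoequivalences of its derived
category. For $n=1$ an action of an affine braid group on this
category was constructed in \cite{SZ}. Zvonareva \cite{Zv} showed that
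the braid generators, the shift and $\Pic(A)$ generate $\TP(A)$ when
$t>1$, and that one more family of equivalences suffices when $t=1$.
Her proof rests on Aihara's tilting-connectedness theorem \cite{Aihara}
and on an analysis of mutations of Brauer trees. Volkov and Zvonareva
\cite[Theorem 6]{VZ} deduced the result for all $n$, over an
algebraically closed field, by developing a theory of equivariant
standard equivalences and orbit categories. The relations were found
in \cite{VZ2}, and the mutation method was carried over to type $D$ in
\cite{Nord}.

We prove the generation theorem of \cite{VZ}, including the case
$n=1$, without these tools. Given $F\in\TP(A)$, we count the
indecomposable summands in the terms of the minimal complex $F(A)$.
To each vertex of the quiver we attach three morphisms of complexes.
A trace computation shows that $F$ sends at least one of them to a
chain map with an invertible matrix entry; for $t=1$ we first correct
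$F$ by one generator. For two of the three morphisms, such an entry
means that a braid generator or its inverse lowers the count. If the
third morphism has such an entry at every vertex, then $F(A)$ is a
shift of $A$.

The induction is modelled on Artin's cancellation argument
characterizing braids among the automorphisms of a free group
\cite{Artin}, \cite[Theorem 1.9]{Birman}. The trace computation uses
Rickard's method of lifting rigid complexes \cite{RickardLift}, and we
include the few lines of it that we need. The ring to which we lift
is a matrix presentation of a Green order \cite{Rog}. Lifts to such
orders were applied to derived Picard groups by Eisele \cite{Eisele}.

\section{Complexes of projective modules as matrices}

We fix a field $\kk$ and positive integers $m,n,t$ with $\gcd(n,t)=1$,
and put $L=tm$. The algebra $A$ is given by the quiver with vertices
$i\in\Z_{nm}$ and arrows $\beta_i:i\to i+1$, with all paths of length
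$L+1$ equal to zero. The sign $\equiv$ between indices means
congruence modulo $m$.

Let $P_i$ be the indecomposable projective module with top $S_i$. The
path of length $s$ starting at $i$ gives a map $P_i\to P_{i+s}$, which
we call $x^s$. A map between direct sums of the $P_i$ is thus a matrix
over $O=\kk[x]/(x^{L+1})$, whose entry from $P_i$ to $P_j$ involves
only the powers $x^s$ with $s=j-i$ in $\Z_{nm}$. The image of
$x^L:P_i\to P_{i+L}$ is the socle of $P_{i+L}$, and it is isomorphic to
$S_i$.

Let $\DD$ be the bounded derived category of finitely generated
$A$-modules, and let $\KK\subset\DD$ be the homotopy category of
bounded complexes of finitely generated projective modules. Every
object of $\KK$ is isomorphic to a unique {\it minimal} complex, that
is, one whose differential has all entries divisible by $x$. We use
the following basic facts \cite{Rickard}, \cite{Keller}, \cite{RZ}. An
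element $F\in\TP(A)$ acts on $\DD$ and $\KK$ by $\kk$-linear triangle
equivalences, and $F\in\Pic(A)$ if $F(A)\cong A$. For a tilting
complex $T$, every algebra isomorphism $\theta:A\to\End(T)$ is induced
by some $F_\theta\in\TP(A)$ with $F_\theta(A)\cong T$.

Let $\nu$ be the automorphism of $\KK$ which replaces each $P_i$ by
$P_{i+L}$ and keeps all matrices. Write $\str$ for the alternating sum
of the traces of the components of a map. The coefficient of $x^L$ in
$\str(gf)$ is a perfect pairing between the total Hom complexes from
$U$ to $V$ and from $V$ to $\nu U$. It therefore induces a natural
perfect pairing
\begin{equation}\label{serre}
\langle-,-\rangle:\Hom(U,V)\times\Hom(V,\nu U)\to\kk\qquad(U,V\in\KK).
\end{equation}
By the Yoneda lemma there is a natural isomorphism $F\nu\cong\nu F$
for every $F\in\TP(A)$. We use it as an identification.

\begin{Def}
A matrix over $O$ is {\it admissible} if its entry from $P_i$ to $P_j$
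involves only the powers $x^s$ with $s\equiv j-i$. For $U,V\in\KK$ let
$\Hom_\nu^d(U,V)$ be the $d$-th cohomology of the complex of graded
maps from $U$ to $V$ given by admissible matrices.
\end{Def}

Since $n$ and $t$ are coprime, we have
$$
\Hom_\nu^d(U,V)=\bigoplus_{s\in\Z_n}\Hom(U,\nu^sV[d]).
$$
Hence the dimensions of these spaces are preserved by $\TP(A)$.

For $l\in\Z_m$ let $r_l(U)$ be the number of summands $P_i$ with
$i\equiv l$ in the terms of $U$, counted with the sign $(-1)^d$ in
degree $d$. Put $[U]=(r_l(U))_l\in\Z^m$ and $r(U)=\sum_lr_l(U)$. The
dimension of $\Hom_\nu^0(P_i,P_j)$ is $t+1$ if $i\equiv j$ and $t$
otherwise, so
\begin{equation}\label{euler}
\chi(U,V):=\sum_d(-1)^d\dim\Hom_\nu^d(U,V)
=t\,r(U)r(V)+\sum_lr_l(U)r_l(V).
\end{equation}
The lattice $\Z^m$ is the group of coinvariants of $\nu$ on
$K_0(\KK)$, and $\TP(A)$ acts on it by isometries of $\chi$.

From now until the statement of Theorem \ref{main} we assume that
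$m>1$. Consider the complexes
$$
C_i=\big(P_{i-1}\xrightarrow{x}\underline{P_i}\big),\qquad
D_i=\big(\underline{P_i}\xrightarrow{x}P_{i+1}\big)\cong C_{i+1}[-1],
$$
where the underlined term has degree $0$. Let
$$
D_i\xrightarrow{a_i}P_i\xrightarrow{b_i}C_i\xrightarrow{c_i}\nu D_i
$$
be the chain maps whose components of degree $0$ are $1$, $1$ and
$x^L$ respectively. The three morphisms mentioned in the introduction
are $b_ia_i$, $c_ib_i$ and $\nu(a_i)c_i$.

\begin{Lemma}\label{homs}
$1)$ The morphisms $c_i$, $\nu(a_i)c_i$ and $c_ib_i$ are bases of
$\Hom(C_i,\nu D_i)$, $\Hom(C_i,\nu P_i)$ and $\Hom(P_i,\nu D_i)$
respectively. The spaces $\Hom(D_i,C_i)$, $\Hom(P_i,C_i)$ and
$\Hom(D_i,P_i)$ are also one-dimensional.\\
$2)$ If $U$ is $D_i$, $P_i$ or $C_i$, then $\Hom_\nu^d(U,U)=0$ for
$d\ne0$. Moreover,
$$
\Hom_\nu^1(D_i,P_i)=\Hom_\nu^1(P_i,C_i)=\Hom_\nu^1(C_i,D_i)=0.
$$
\end{Lemma}
\begin{proof}
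1) If $U$ lies in degrees $\le0$ and $V$ in degrees $\ge0$, then
$\Hom(U,V)=\Hom(H^0U,H^0V)$. As $H^0C_i\cong S_i\cong H^0(\nu D_i)$,
this gives the first claim. The second follows from \eqref{serre}.

2) The only other cohomology of $C_i$ is $H^{-1}C_i\cong S_{i-1-L}$.
So $\Hom_\nu^d(P_j,C_i)$ vanishes unless $d=0$ and $j\equiv i$, or
$d=-1$ and $j\equiv i-1$. The exact sequence
$$
\Hom_\nu^{d-1}(P_{j-1},C_i)\to\Hom_\nu^d(C_j,C_i)\to\Hom_\nu^d(P_j,C_i)
$$
now gives $\Hom_\nu^d(C_i,C_i)=0$ for $d\ne0$. Since $m>1$, it also
gives $\Hom_\nu^1(C_i,D_i)=\Hom_\nu^0(C_i,C_{i+1})=0$. The complex
$D_i$ is a shift of $C_{i+1}$, and the remaining spaces vanish for
degree reasons.
\end{proof}

\section{Ghost morphisms}

Fix $F\in\TP(A)$. Let $\ZZ$ be the class of objects $F^{-1}(S_j[d])$
of $\DD$, where $j\in\Z_{nm}$ and $d\in\Z$.

\begin{Def}
A morphism $f:U\to V$ of $\KK$ is a {\it ghost} (for $F$) if
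$\Hom(f,Z)=0$ for all $Z\in\ZZ$. The {\it size} of $U$ is
$$
\|U\|_F=\sum_{j,d}\dim\Hom(FU,S_j[d]).
$$
\end{Def}

Take $FU$ and $FV$ to be minimal. Then $\|U\|_F$ is the total number
of indecomposable summands in the terms of $FU$, and $f$ is a ghost
iff all entries of a chain map representing $Ff$ are divisible by $x$.
The size is invariant under $\nu$ and the shift. The long exact
sequence of a cone gives
\begin{equation}\label{cone}
\|\Cone f\|_F\le\|U\|_F+\|V\|_F,
\quad\mbox{with equality iff $f$ is a ghost.}
\end{equation}

\begin{Lemma}\label{ghost}
Let $U,V\in\KK$.\\
$1)$ Every composition $Z\to U\to Z'$ with $Z,Z'\in\ZZ$ is zero.\\
$2)$ Suppose that $\Hom(U,V)$ is one-dimensional and contains a
morphism $f$ which is not a ghost. Then every morphism $V\to\nu U$
factors through an object of $\ZZ$ and is a ghost.
\end{Lemma}
\begin{proof}
1) The terms of $FU$ are projective and injective, so morphisms
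$S_j[d]\to FU$ and $FU\to S_{j'}[d']$ are given by chain maps. The
first one has its image in the socle. The second one kills the
radical, which contains the socle.

2) Take $FU$ and $FV$ minimal. Some entry of $Ff$ is invertible, say
the entry from a summand $P_j$ of $(FU)^d$ to a summand $P_j$ of
$(FV)^d$. Projecting the latter summand onto its top, and including
$S_j$ as the socle of the corresponding summand $P_{j+L}$ of
$(\nu FU)^d$, we get maps
$$
FV\to S_j[-d]\to\nu FU.
$$
They are chain maps by minimality. Their composition $g$ has a single
nonzero entry, equal to $x^L$, and $\langle Ff,g\rangle\ne0$. So $g$
spans the one-dimensional space $\Hom(FV,\nu FU)$, and both claims
follow.
\end{proof}

\begin{prop}\label{terminal}
If none of the morphisms $b_ia_i$ $(i\in\Z_{nm})$ is a ghost, then
$F(A)\cong A[d]$ for some $d$.
\end{prop}
\begin{proof}
By Lemmas \ref{homs} and \ref{ghost}, each $c_i$ factors as
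$$
C_i\xrightarrow{v_i}Z_i\xrightarrow{u_i}\nu D_i,\qquad Z_i\in\ZZ.
$$
We will show that $Z_i\cong S_i$. Put $i'=i+L+1$ and identify
$\nu D_i$ with $C_{i'}[-1]$. Part 1) of Lemma \ref{ghost} gives
\begin{equation}\label{zero}
v_{i'}[-1]\circ u_i=0.
\end{equation}
The minimal projective and injective resolutions of $S_i$ are
$$
\cdots\xrightarrow{x}P_{i-L-1}\xrightarrow{x^L}P_{i-1}
\xrightarrow{x}\underline{P_i},\qquad
\underline{P_{i+L}}\xrightarrow{x}P_{i+L+1}\xrightarrow{x^L}
P_{i+2L+1}\xrightarrow{x}\cdots.
$$
Let $R_{i,s}$ and $I_{i,s}$ be the complexes formed by their first
$2s$ terms. Thus $R_{i,1}=C_i$ is a subcomplex of $R_{i,s}$, and
$I_{i,1}=\nu D_i$ is a quotient of $I_{i,s}$. There are distinguished
triangles
$$
R_{i,s}\xrightarrow{p}C_{i'}[-1]\to R_{i',s+1}[-1]\to,\qquad
I_{i,s+1}[1]\to C_{i'}\xrightarrow{q}I_{i',s}\to,
$$
where $p$ and $q$ equal $x^L$ in degree $0$, and the other two displayed
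maps are the inclusion and the projection.

We claim that, for all $i$ and $s$, the morphism $v_i$ extends to
$R_{i,s}$ and the morphism $u_i$ lifts to $I_{i,s}$. For $s=1$ there is
nothing to prove. Suppose that $v:R_{i,s}\to Z_i$ extends $v_i$. Then
$u_iv=p$, because both sides induce the same map on $H^0$ and go from a
complex in degrees $\le0$ to a complex in degrees $\ge0$. By
\eqref{zero} we get $v_{i'}[-1]\circ p=0$, so $v_{i'}$ extends to
$R_{i',s+1}$. Likewise, if $u:Z_{i'}\to I_{i',s}$ lifts $u_{i'}$, then
$uv_{i'}=q$. Hence $q\circ u_i[1]=0$, and $u_i$ lifts to $I_{i,s+1}$.
The claim follows by induction on $s$.

Apart from $S_i$ in degree $0$, the complex $R_{i,s}$ has cohomology
only in degree $1-2s$, and $I_{i,s}$ only in degree $2s-1$. Since $Z_i$
is bounded, for large $s$ the extension of $v_i$ and the lift of $u_i$
both factor through $S_i$. So $c_i\ne0$ factors as
$$
C_i\to S_i\to Z_i\to S_i\to\nu D_i.
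$$
The endomorphism of $S_i$ in the middle is nonzero, hence invertible.
As $Z_i$ is indecomposable, $Z_i\cong S_i$.

Thus $F(S_i)\cong S_{w(i)}[d_i]$ for some $w(i)$ and $d_i$, and $w$ is
a permutation because $F$ is an equivalence. It follows that
$\|P_i\|_F=1$ and $F(P_i)\cong P_{w(i)}[d_i]$. Finally,
$\Hom(P_i,P_{i+1})\ne0$ forces $d_i=d_{i+1}$.
\end{proof}

\section{Lifting and traces}

Let $\Lambda=\kk[[x,y]]/(xy)$ and $\pi=x^L-y$. The ring $\Lambda$ is a
free $\kk[[\pi]]$-module of finite rank, and $\Lambda/\pi\Lambda=O$.
We grade $\Lambda$ by $\Z_m$, giving $x$ weight $1$ and $y$ weight $0$;
then $\pi$ has weight $0$. A matrix over $\Lambda$, with rows and
columns labelled as before, is {\it admissible} if its entry from $P_i$
to $P_j$ has weight $j-i$. A {\it lift} $\hat U$ of $U\in\KK$ is a
complex of free $\Lambda$-modules with an admissible differential which
reduces to the differential of $U$ modulo $\pi$. The next lemma is the
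standard lifting argument (compare \cite{RickardLift}).

\begin{Lemma}\label{lift}
$1)$ If $\Hom_\nu^2(U,U)=0$, then $U$ has a lift.\\
$2)$ Let $\hat U$, $\hat V$ be lifts of $U$, $V$, and let $\EE$ be the
complex of admissible graded maps from $\hat U$ to $\hat V$. If
$\Hom_\nu^d(U,V)=0$, then $H^d\EE=0$, and every cycle of degree $d-1$
in $\EE/\pi\EE$ lifts to a cycle in $\EE$.
\end{Lemma}
\begin{proof}
1) Lift the differential to an admissible map $\partial$ of degree $1$.
Suppose that $\partial^2=\pi^se$ with $s\ge1$. Then $e$ commutes with
$\partial$, so its reduction modulo $\pi$ is a cycle of degree $2$.
Hence $e=\partial h+h\partial$ modulo $\pi$ for some admissible $h$,
and $(\partial-\pi^sh)^2$ is divisible by $\pi^{s+1}$. Repeat and pass
to the limit.

2) The module $H^d\EE/\pi H^d\EE$ embeds into
$H^d(\EE/\pi\EE)=\Hom_\nu^d(U,V)=0$, so $H^d\EE=0$ by Nakayama's lemma.
Let $\delta$ be the differential of $\EE$. If $f\in\EE^{d-1}$ and
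$\delta f=\pi g$, then $g$ is a cycle, so $g=\delta h$ for some $h$.
Then $f-\pi h$ is a cycle.
\end{proof}

\begin{Def}
An equivalence $F\in\TP(A)$ is {\it balanced} if $r(FC_i)=0$ for all
$i$.
\end{Def}

\begin{prop}\label{three}
If $F$ is balanced, then for each $i$ at least one of the morphisms
$b_ia_i$, $c_ib_i$, $\nu(a_i)c_i$ is not a ghost.
\end{prop}
\begin{proof}
Take $FD_i$, $FP_i$ and $FC_i$ minimal, and let $a,b,c$ be matrices
representing $Fa_i$, $Fb_i$, $Fc_i$. Since $\nu$ keeps matrices, we may
view them as admissible chain maps
$$
FD_i\xrightarrow{a}FP_i\xrightarrow{b}FC_i\xrightarrow{c}FD_i.
$$
By part 1) of Lemma \ref{homs}, the classes of $b$ and $ac$ are bases
of two spaces which are dual under \eqref{serre}. Therefore
\begin{equation}\label{nonzero}
\str(bac)=\str(acb)\ne0\quad\mbox{in }O.
\end{equation}
By part 2) of Lemma \ref{homs} and Lemma \ref{lift}, the three
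complexes have lifts, and $a,b,c$ lift to chain maps
$\hat a,\hat b,\hat c$. Put $\tau=\str(\hat b\hat a\hat c)\in\Lambda$.
We examine $\tau$ on the two branches $y=0$ and $x=0$.

Let $\EE$ be the complex of admissible graded endomorphisms of the
lift of $FC_i$. By the same two lemmas, $H^d\EE=0$ for $d\ne0$. Let $W$
be the complex of vector spaces over $\Lambda[x^{-1}]=\kk((x))$
obtained from this lift by inverting $x$. Its full endomorphism
complex is $\bigoplus_{s=0}^{m-1}x^s\EE[x^{-m}]$, which has cohomology
only in degree $0$. So $W$ has cohomology in at most one degree. Its
Euler characteristic is $r(FC_i)=0$, hence $W$ is acyclic. Every chain
endomorphism of $W$ then has $\str=0$. Thus $\tau$ vanishes in
$\kk((x))$, that is, $\tau\in y\kk[[y]]$.

Now set $x=0$ and write $\hat a=a^{(0)}+ya^{(1)}+\cdots$, and similarly
for $\hat b$ and $\hat c$. Here $a^{(0)},b^{(0)},c^{(0)}$ are the
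constant terms of $a,b,c$. If all three morphisms in the statement are
ghosts, then $b^{(0)}a^{(0)}$, $c^{(0)}b^{(0)}$ and $a^{(0)}c^{(0)}$
are zero. So the coefficient of $y$ in $\tau$ is
$$
\str\big(a^{(0)}c^{(0)}b^{(1)}\big)+\str\big(c^{(0)}b^{(0)}a^{(1)}\big)
+\str\big(b^{(0)}a^{(0)}c^{(1)}\big)=0.
$$
Hence $\tau$ is divisible by $y^2$. The image of $y^2$ in $O$ is
$x^{2L}=0$, which contradicts \eqref{nonzero}.
\end{proof}

\section{Generators of the derived Picard group}

We recall the generators from \cite[Section 9]{VZ}. Put
$$
X_i=\big(P_{i-L}\xrightarrow{x}P_{i-L+1}\xrightarrow{x^L}
\underline{P_{i+1}}\big),\qquad
Y_{i,s}=\big(\underline{P_i}\xrightarrow{x^s}P_{i+s}\big).
$$
For $l\in\Z_m$ the equivalence $F_{\theta_l}$ sends $A$ to
$$
H_l=\bigoplus_{i\not\equiv l}P_i\oplus\bigoplus_{i\equiv l}X_i.
$$
For $i\equiv l$ it sends $P_i$ to $P_{i+1}$ and $P_{i+1}$ to $X_i$, and
it fixes the other $P_j$. The image of $\beta_j$ is concentrated in
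degree $0$, where it equals $x^2$ if $j\equiv l-1$, $1$ if $j\equiv l$,
and $x$ otherwise.

For $t=1$ and $l\in\Z_m$ the equivalence $F_{\varepsilon_l}$ sends $A$
to
$$
Q_l=\bigoplus_{i\equiv l}\Big(P_i\oplus\bigoplus_{s=1}^{m-1}Y_{i,s}\Big).
$$
For $i\equiv l$ it fixes $P_i$ and sends $P_{i+s}$ to $Y_{i+m,s}$
$(1\le s\le m-1)$. In degree $0$ the image of $\beta_j$ equals $x^m$ if
$j\equiv l$, and $1$ otherwise. In degree $1$ it equals $x$ whenever
both complexes have a term there.

\begin{rema}
The existence of these equivalences is presupposed by the theorem, but
it is easy to confirm. Each complex $T=H_l,Q_l$ generates $\KK$ and
satisfies $\nu T\cong T$. By \eqref{serre}, it is tilting once
$\Hom(T,T[d])=0$ for $d<0$. This holds for $H_l$ because its only
cohomology in negative degrees is $\bigoplus_{j\equiv l}S_j$ in degree
$-2$, while the $P_j$ with $j\equiv l$ occur in $H_l$ only in that
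degree. It holds for $Q_l$ because no composition factor of $H^1Q_l$
lies in the socle of $H^0Q_l$. The formulas above send a path of length
$L+1$ to a null homotopic map. They send a path of length $L$ to a map
whose only component is $x^L$ in degree $0$, and such a map pairs
nontrivially with the identity. So they define an injective
homomorphism $A\to\End(T)$. It is bijective because \eqref{euler} gives
$n\dim\End(T)=\chi(T,T)=\chi(A,A)=n\dim A$.
\end{rema}

\begin{theorem}\label{main}
Let $\kk$ be any field and $A=\NN(nm,tm)$ with $\gcd(n,t)=1$. The shift
and $\Pic(A)$ generate $\TP(A)$\\
$1)$ by themselves, if $m=1$;\\
$2)$ together with the $F_{\theta_l}$ $(l\in\Z_m)$, if $m>1$ and $t>1$;\\
$3)$ together with the $F_{\theta_l}$ and the $F_{\varepsilon_l}$
$(l\in\Z_m)$, if $m>1$ and $t=1$.
\end{theorem}

Two more lemmas are needed for the case $m>1$. The classes
$[C_i]=[P_i]-[P_{i-1}]$ span the sublattice $\Ker r$ of $\Z^m$, so $F$
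is balanced iff it preserves this sublattice. In particular, the
balanced equivalences form a subgroup. It contains each $F_{\theta_l}$,
which permutes the basis of $\Z^m$ because $[X_i]=[P_i]$.

\begin{Lemma}\label{balance}
Let $m>1$ and $F\in\TP(A)$. If $t>1$, then $F$ is balanced. If $t=1$,
then either $F$ or one of the $F_{\varepsilon_l}^{-1}F$ is balanced.
\end{Lemma}
\begin{proof}
We have $\chi(FC_i,FC_i)=\chi(C_i,C_i)=2$. If $r(FC_i)\ne0$, then
\eqref{euler} gives $2\ge t+1$. This settles the case $t>1$.

Let $t=1$. Consider the lattice with orthonormal basis $e_p$, where
$p\in\Z_m\cup\{\infty\}$. The map $[P_l]\mapsto e_l-e_\infty$ identifies
$(\Z^m,\chi)$ with the sublattice of vectors with coordinate sum $0$.
Let $M_p$ consist of those among them whose $p$-th coordinate is zero,
so that $\Ker r=M_\infty$.

The $m$ vectors $F[P_l]$ have square $2$, so each has the form
$e_p-e_q$. Their pairwise products equal $1$, so any two have the same
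$p$ or the same $q$. Hence all of them have the same $p$, or all have
the same $q$. Up to a common sign, they are therefore the vectors
$e_p-e_q$ with $p$ fixed and $q\ne p$ arbitrary. Their differences span
$M_p$, so $F(M_\infty)=M_p$. If $p=\infty$, then $F$ is balanced.
Otherwise note that the summands of $Q_p$ have the classes $e_p-e_q$
with $q\ne p$. Thus $F_{\varepsilon_p}(M_\infty)=M_p$, and
$F_{\varepsilon_p}^{-1}F$ is balanced.
\end{proof}

\begin{Lemma}\label{reduce}
Let $m>1$ and $F\in\TP(A)$. If $\nu(a_i)c_i$ or $c_ib_i$ is not a ghost
for some $i$, then $\|A\|_{FG}<\|A\|_F$ for one of the equivalences
$G=F_{\theta_l}^{\pm1}$.
\end{Lemma}
\begin{proof}
Note that $\|A\|_{FG}=\|G(A)\|_F$. Suppose that $\nu(a_i)c_i$ is not a
ghost. Then $b_i$ is a ghost by Lemma \ref{homs} and part 2) of Lemma
\ref{ghost}. We have $\Cone(\nu(a_i)c_i)\cong X_{i+L-1}$ and
$\Cone(b_i)\cong P_{i-1}[1]$, so \eqref{cone} gives
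$$
\|X_{i+L-1}\|_F<\|C_i\|_F+\|P_i\|_F=\|P_{i-1}\|_F.
$$
For $l\equiv i-1$ the complex $H_l$ is obtained from $A$ by replacing
the $\nu$-orbit of $P_{i-1}$ with that of $X_{i+L-1}$. So we can take
$G=F_{\theta_l}$.

Suppose that $c_ib_i$ is not a ghost. In the same way $a_i$ is a ghost.
Put $X'_i=\Cone(c_ib_i)[-1]$. Since $\Cone(a_i)\cong P_{i+1}$, we get
$$
\|X'_i\|_F<\|P_i\|_F+\|D_i\|_F=\|P_{i+1}\|_F.
$$
Let $l\equiv i$. The functor $F_{\theta_l}$ sends $P_i$ to $P_{i+1}$,
and it sends $\nu D_i$ to
$$
\Cone(P_{i+L+1}\hookrightarrow X_{i+L})[-1]\cong C_{i+1}.
$$
So it sends $c_ib_i$ to a nonzero morphism $P_{i+1}\to C_{i+1}$, which
is a multiple of $b_{i+1}$. Hence $F_{\theta_l}(X'_i)\cong P_i$. It
follows that $F_{\theta_l}^{-1}(A)$ is obtained from $A$ by replacing
the $\nu$-orbit of $P_{i+1}$ with that of $X'_i$. So we can take
$G=F_{\theta_l}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
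Let $F\in\TP(A)$. For $m=1$ the usual argument for local algebras
(compare \cite{RZ}, \cite{Yek}) applies, because all matrices are
admissible. Take $T=F(A)$ minimal, and suppose that its first and last
nonzero terms are $T^p$ and $T^q$ with $p<q$. A matrix $T^p\to T^q$ with
an entry equal to $1$ is a cycle, and by minimality it is not a
boundary. This contradicts
$\Hom_\nu^{q-p}(T,T)\cong\Hom_\nu^{q-p}(A,A)=0$. So $T$ is a shift of a
basic projective generator, that is, $F(A)\cong A[d]$ for some $d$.
Then $F[-d]\in\Pic(A)$.

Let $m>1$. By Lemma \ref{balance} we may assume that $F$ is balanced.
It stays balanced when multiplied on the right by the
$F_{\theta_l}^{\pm1}$, so we may also assume that no such
multiplication decreases the positive integer $\|A\|_F$. By Lemma
\ref{reduce}, all the morphisms $\nu(a_i)c_i$ and $c_ib_i$ are then
ghosts. By Proposition \ref{three}, none of the $b_ia_i$ is a ghost.
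Proposition \ref{terminal} gives $F(A)\cong A[d]$ for some $d$, and
again $F[-d]\in\Pic(A)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{RZ}
R. Rouquier, A. Zimmermann, {\it Picard groups for derived module
categories}. --- Proc. London Math. Soc. 87, 197--225 (2003).

\bibitem{Yek}
A. Yekutieli, {\it Dualizing complexes, Morita equivalence and the
derived Picard group of a ring}. --- J. London Math. Soc. 60, 723--746
(1999).

\bibitem{SZ}
M. Schaps, E. Zakay-Illouz, {\it Braid group action on the refolded
tilting complexes of the Brauer star algebra}. --- Proceedings of ICRA
IX (Beijing), vol. 2, 434--449 (2002).

\bibitem{Zv}
A. Zvonareva, {\it On the derived Picard group of the Brauer star
algebra}. --- arXiv:1401.6952.

\bibitem{Aihara}
T. Aihara, {\it Tilting-connected symmetric algebras}. --- Algebr.
Represent. Theory 16, 873--894 (2013).

\bibitem{VZ}
Y. Volkov, A. Zvonareva, {\it On standard derived equivalences of orbit
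categories}. --- arXiv:1501.00709.

\bibitem{VZ2}
Y. Volkov, A. Zvonareva, {\it Derived Picard groups of selfinjective
Nakayama algebras}. --- arXiv:1508.01721.

\bibitem{Nord}
A. Nordskova, {\it Derived Picard groups of symmetric
representation-finite algebras of type $D$}. --- arXiv:2112.09257.

\bibitem{Artin}
E. Artin, {\it Theorie der Z\"opfe}. --- Abh. Math. Sem. Univ. Hamburg
4, 47--72 (1925).

\bibitem{Birman}
J. Birman, {\it Braids, links, and mapping class groups}. --- Ann. of
Math. Studies 82, Princeton University Press (1974).

\bibitem{RickardLift}
J. Rickard, {\it Lifting theorems for tilting complexes}. --- J.
Algebra 142, 383--393 (1991).

\bibitem{Rog}
K. W. Roggenkamp, {\it Blocks of cyclic defect and Green-orders}. ---
Comm. Algebra 20, 1715--1734 (1992).

\bibitem{Eisele}
F. Eisele, {\it Bijections of silting complexes and derived Picard
groups}. --- arXiv:2101.06258.

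\bibitem{Rickard}
J. Rickard, {\it Derived equivalences as derived functors}. --- J.
London Math. Soc. 43, 37--48 (1991).

\bibitem{Keller}
B. Keller, {\it Deriving DG categories}. --- Ann. Sci. \'Ecole Norm.
Sup. 27, 63--102 (1994).
\end{thebibliography}
\end{document}
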